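\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{^{\mathsf{T}}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\svmin}{\sigma_{\min}}

\title{Privacy of the Johnson-Lindenstrauss Transform\\ by Reduction to the Gaussian Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Sheffet's three privacy theorems for releasing the 2nd-moment matrix of a dataset, with constants at least as good as the original ones. (i) For the main theorem, on the Gaussian Johnson-Lindenstrauss transform, we show that the outputs on two neighboring datasets are a post-processing of the ordinary Gaussian mechanism with a random sensitivity. The proof uses no determinants, no inverse-update formula and no R\'enyi divergence, and the reduction is lossless. (ii) Additive Wishart noise is a post-processing of a shift of one $\chi^2$ variable. (iii) Sampling from an inverse-Wishart distribution is a post-processing of (i) with the two datasets interchanged.
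\end{abstract}

\section{Introduction}
\label{sec:intro}

Differential privacy~\cite{DMNS06,DKMMN06} asks that the output distribution of an algorithm barely move when one datapoint is changed. For a dataset $A\in\R^{n\times d}$, a private approximation of $A\T A$ is especially useful, since it serves every linear regression among the columns of $A$ at once. Sheffet~\cite{She15,She19} analyzed three ways to produce a positive definite approximation. His main theorem improves on Blocki et al~\cite{BBDS12}. It says that if the rows of $A$ have norm at most $B$ and $R$ is a standard Gaussian matrix with $r$ rows, then publishing $RA$ is $(\epsilon,\delta)$-differentially private once $\svmin(A)^2$ is of order $B^2(\sqrt{r\ln(1/\delta)}+\ln(1/\delta))/\epsilon$.

The difficulty is that neighboring datasets give Gaussians with different \emph{covariances}. The logarithm of their density ratio has a determinant term and a quadratic term. Each can be of order $r$, and the bound $\sqrt r$ comes from their cancellation. Sheffet tracks this cancellation through rank-one updates of determinants and inverses. Later proofs organize it better, using concentration of weighted $\chi^2$ sums~\cite{AKTVZ23,EKK26}, the closed form of the R\'enyi divergence between Gaussians~\cite{LSS25,LSS26}, or an exact formula for the optimal $\delta$~\cite{WLMZ23}. All of them work from the density ratio of two Gaussians with unequal covariances. We show that this ratio is not needed.

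\paragraph{Our Contribution.} We reprove the three theorems in the original model, where one row is replaced by another.

\emph{1. The Johnson-Lindenstrauss transform.} We deduce privacy from the Gaussian mechanism and the upper tail of one $\chi^2$ variable. The leading term of the required bound on $\svmin(A)^2$ is half of Sheffet's. See Section~\ref{sec:JL}.

\emph{2. Additive Wishart noise.} We deduce privacy from the fact that a $\chi^2$ variable hides a small additive shift. See Section~\ref{sec:wishart}.

\emph{3. Inverse-Wishart sampling.} We deduce privacy from the first result by one linear change of variables. See Section~\ref{sec:inv}.

Section~\ref{sec:comparison} compares the proofs with earlier ones. It also shows that the rounded constants in the body of~\cite{She15} cannot hold for arbitrarily large $\epsilon$. The precise statements, which are the ones proved in the appendix of~\cite{She15}, are recovered in full.

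\paragraph{Our proof technique.} Let $t=B^2/w^2$, where $w$ is the lower bound on the least singular value. In a suitable basis, replacing a row affects just two coordinates of the sketch. One variance goes up and one goes down, each by a factor of at most $1+t$. We help the adversary by making both factors exactly $1+t$, so the task is to distinguish
\[
\N\left(\vec 0,\begin{pmatrix}1+t&0\\0&1\end{pmatrix}\right)
\qquad\text{from}\qquad
\N\left(\vec 0,\begin{pmatrix}1&0\\0&1+t\end{pmatrix}\right).
\]
Now turn the plane by $45^\circ$. The two distributions have the same marginals and opposite correlations. Hence the first coordinate reveals nothing, and once it is fixed, the second is a Gaussian whose \emph{mean} alone depends on the dataset. With $r$ samples, this is the Gaussian mechanism with sensitivity at most $t\|\vec x\|$, where $\vec x$ is a standard Gaussian vector in $\R^r$. The factor $\sqrt r$ in the theorem is simply the length of $\vec x$. The full proofs are in Appendix~\ref{sec:proofs}. They rest on two textbook estimates, which are proved in Appendix~\ref{sec:lemmas}.

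\section{Preliminaries and Notation}
\label{sec:prelim}

\paragraph{Notation.} Vectors are bold, $\vec e_j$ is the $j$-th standard basis vector, and $\svmin$ is the least singular value. We write $M\preceq M'$ if $M'-M$ is positive semi-definite. Throughout, $B>0$, $\delta\in(0,1)$ and
\[ L=\ln(4/\delta)>1 . \]
References to sections of~\cite{She15} are to the arXiv version.

\paragraph{Gaussian and Wishart Distributions.} A vector or matrix is \emph{standard Gaussian} if its entries are i.i.d.\ $\N(0,1)$. The squared norm of a standard Gaussian vector in $\R^m$ has the distribution $\chi^2_m$, with density proportional to $y^{m/2-1}e^{-y/2}$ on $y>0$. For positive definite $V$ and an integer $\nu\ge d$, the Wishart distribution $\W_d(V,\nu)$ is the law of $Z\T Z$, where $Z$ has $\nu$ independent $\N(\vec 0,V)$ rows. The inverse-Wishart distribution $\W_d^{-1}(V,\nu)$ is the law of the inverse of a sample from $\W_d(V^{-1},\nu)$.

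\paragraph{Differential Privacy.} Matrices $A,A'\in\R^{n\times d}$ are \emph{neighbors} if they agree outside one row, and the two versions $\vec v,\vec v'$ of that row have norm at most $B$. Thus
\begin{equation}\label{eq:neighbors}
A\T A-A'{}\T A'=\vec v\vec v\T-\vec v'\vec v'{}\T .
\end{equation}
We write $X\approx_{\epsilon,\delta}X'$ if $\Pr[X\in E]\le e^\epsilon\Pr[X'\in E]+\delta$ for every measurable $E$, and the same holds with $X$ and $X'$ exchanged. An algorithm is \emph{$(\epsilon,\delta)$-differentially private} on a class of inputs if its outputs on any two neighbors in the class are related in this way. As in the proofs of~\cite{She15}, a lower bound on $\svmin$ defines the class, so it applies to both neighbors.

We use three immediate consequences of the definition.
\begin{itemize}
\item The relation $\approx_{\epsilon,\delta}$ survives \emph{post-processing}, that is, applying the same randomized map to both sides. The map may depend on the pair $A,A'$, but not on which of the two is the input.
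\item If $X$ has density $p$, $X'$ has density $p'$, and $p(X)\le e^\epsilon p'(X)$ except with probability $\delta$, then $\Pr[X\in E]\le e^\epsilon\Pr[X'\in E]+\delta$ for all $E$.
\item If $X\approx_{\epsilon,\delta}X'\approx_{\epsilon,\delta}X''$, then $X\approx_{2\epsilon,(1+e^\epsilon)\delta}X''$.
\end{itemize}

\section{The Johnson-Lindenstrauss Transform --- A Gaussian Mechanism}
\label{sec:JL}

\begin{theorem}\label{thm:JL}
Let $\epsilon>0$, let $r$ be a positive integer, and let $w>0$ satisfy
\begin{equation}\label{eq:w}
\frac{w^2}{B^2}\ \ge\ \left(\frac1\epsilon+\frac1{4L}\right)\left(\sqrt{2rL}+2L\right).
\end{equation}
Let $R$ be a standard Gaussian $(r\times n)$-matrix. Then publishing $RA$ is $(\epsilon,\delta)$-differentially private on inputs with $\svmin(A)\ge w$.
\end{theorem}

To compare constants, put $S_r=2\sqrt{2rL}+2L$. The theorem in~\cite[Appendix~B.1]{She15} takes
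\[ \frac{w^2}{B^2}=1+\left(\frac1\epsilon+\frac1L\right)S_r , \]
which implies \eqref{eq:w} term by term, for every $\epsilon>0$. It does so even without the leading $1$. Since $\svmin(A')^2\ge\svmin(A)^2-B^2$ by \eqref{eq:neighbors}, we obtain that theorem even if only one of the two neighbors is assumed to meet its bound. The rounded version in~\cite[Section~3]{She15} takes $w^2/B^2=2S_r/\epsilon$, which implies \eqref{eq:w} whenever $\epsilon\le4L$. The assumptions $d<r$ and $\delta<1/e$ made there are not needed.

Only the replaced row has to be short. So Theorem~\ref{thm:JL} also covers Sheffet's Ridge regression algorithm, which appends the rows of $wI_{d\times d}$ to an arbitrary dataset before projecting it.

\section{Additive Wishart Noise --- A Shift of One $\chi^2$ Variable}
\label{sec:wishart}

\begin{theorem}\label{thm:wishart}
Let $\epsilon\in(0,1]$, and let $\nu$ be an integer with $m=\nu-d+1>2L$. Put $\eta=\sqrt{2L/m}$ and $\beta=\eta/(1-\eta)^2$. Let $V$ be positive definite with $\svmin(V)\ge2\beta B^2/\epsilon$, and let $N\sim\W_d(V,\nu)$. Then publishing $A\T A+N$ is $(\epsilon,\delta)$-differentially private.
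\end{theorem}

The theorem in~\cite[Appendix~B.2]{She15} assumes
\[
\svmin(V)\ge C_1,\qquad \nu\ge\lfloor d+2C_2L\rfloor,\qquad
\frac{2\sqrt{C_2}}{C_1(\sqrt{C_2}-1)^2}\le\frac{\epsilon}{B^2},
\]
with $C_2>1$ implicit in its proof. These give $m>2C_2L$, so $\eta<1/\sqrt{C_2}<1$. As $\beta$ increases with $\eta$, we get $2\beta\le2\sqrt{C_2}/(\sqrt{C_2}-1)^2\le\epsilon C_1/B^2$, and Theorem~\ref{thm:wishart} applies. The version in~\cite[Section~4]{She15} is the case $C_1=B^2$, $C_2=14/\epsilon^2$, which is admissible because $2\sqrt{14}<(\sqrt{14}-1)^2$.

\section{Inverse-Wishart Sampling --- Interchanging the Neighbors}
\label{sec:inv}

\begin{theorem}\label{thm:inv}
Let $\epsilon>0$, let $\nu\ge d$ be an integer, and let $w>0$ satisfy \eqref{eq:w} with $r=\nu$. Then publishing a sample from $\W_d^{-1}(A\T A,\nu)$ is $(\epsilon,\delta)$-differentially private on inputs with $\svmin(A)\ge w$.
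\end{theorem}

The theorem in~\cite[Appendix~B.3]{She15} is meaningful for $\epsilon<2L$, and takes
\[
\frac{w^2}{B^2}=\frac{S_\nu}{\epsilon\,(1-\epsilon/(2L))}\ \ge\ \left(\frac1\epsilon+\frac1{2L}\right)S_\nu .
\]
It therefore follows from Theorem~\ref{thm:inv}. The rounded version in~\cite[Section~5]{She15} takes $w^2/B^2=2S_\nu/\epsilon$, and follows whenever $\epsilon\le4L$.

\section{Comparison to Earlier Analyses}
\label{sec:comparison}

The simplest earlier proofs of the Johnson-Lindenstrauss result that we know are of two kinds.

\emph{1. R\'enyi divergence.} Lev et al~\cite{LSS25} start from the determinant formula for the R\'enyi divergence between Gaussians. They specialize it to a rank-one change, maximize over the changed row and the two directions, and convert the result to an $(\epsilon,\delta)$ guarantee. Their neighbors differ by zeroing a row, and for that relation their R\'enyi bound is tight. Rank-two changes are treated by the same method in~\cite{LSS26,Mac26}. Lev et al also point out that their bound resembles that of the Gaussian mechanism. Our proof supplies an exact reduction behind this resemblance.

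\emph{2. Weighted $\chi^2$ sums.} Alabi et al~\cite{AKTVZ23} compare samples from any two centered Gaussians with close covariances; see also~\cite[Lemma~14]{EKK26}. In this approach one diagonalizes, bounds the mean of the privacy loss by expanding the log-determinant, and applies a Bernstein-type inequality to a signed sum of $\chi^2$ variables. This handles perturbations of any rank, which we do not attempt.

Our proof shares the diagonalization with these works. The observation that a replacement moves at most one eigenvalue in each direction appears, for example, in~\cite{Mac26}. Reducing all neighbors to one worst-case pair by post-processing is also a familiar device~\cite{KOV15,ZDW22}. The step we have not seen elsewhere is to make the two variance changes equal and then rotate and condition. This step replaces both the cancellation estimate and the R\'enyi or Bernstein analysis.

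For additive noise, we use the first step of Bartlett's classical decomposition of a Wishart matrix (see~\cite{MKB79}). Sheffet uses the same $\chi^2_{\nu-d+1}$ variable to bound terms in a ratio of Wishart densities. We use it to simulate the whole output, so that only a density on the line remains.

\paragraph{The reduction is lossless.} Let $d\ge2$. Let $A$ and $A'$ consist of $wI_{d\times d}$ and one further row, $B\vec e_1$ or $B\vec e_2$ respectively. Up to scaling and independent noise, their sketches are exactly the pair $(\vec\xi,\vec\zeta)$ to which Appendix~\ref{sec:proofJL} reduces every case, and Step~2 there is invertible. Balle and Wang~\cite{BW18} show that the least $\delta$ with $\N(0,1)\approx_{\epsilon,\delta}\N(\mu,1)$ is
\[ \delta_\epsilon(\mu)=\Phi(\mu/2-\epsilon/\mu)-e^\epsilon\,\Phi(-\mu/2-\epsilon/\mu), \]
where $\Phi$ is the standard normal distribution function. Hence, for $n>d\ge2$, the optimal $\delta$ for publishing $RA$ on inputs with $\svmin(A)\ge w$ is exactly
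\[ \E_{Y\sim\chi^2_r}\Big[\delta_\epsilon\Big(t\sqrt{Y/(1+t)}\Big)\Big],\qquad t=B^2/w^2 . \]
This is the counterpart, for replacing a row, of the exact curve of Wei et al~\cite{WLMZ23} for adding or removing one.

\paragraph{The rounded constants for large $\epsilon$.} Sections~3 and~5 of~\cite{She15} state the threshold $w^2=2S_rB^2/\epsilon$ for all $\epsilon>0$. The precise theorems in its appendix imply this only for $\epsilon\le L$, and ours imply it for $\epsilon\le4L$. Some upper limit on $\epsilon$ is necessary. Fix $\delta<1/e$, and take $r$ so large that $r>16S_r$ and $\Pr[\chi^2_r\ge r/2]\ge1/2$. For $\epsilon\ge2S_r$ we have $w\le B$, so the $(1\times1)$-matrices $A=(B)$ and $A'=(w)$ are admissible neighbors. The output has squared norm at least $rB^2/2$ with probability at least $1/2$ under $A$. Under $A'$, Markov's inequality applied to $e^{\chi^2_r/4}$ bounds this probability by
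\[ \Pr\big[\chi^2_r\ge r\epsilon/(4S_r)\big]\le2^{r/2}e^{-r\epsilon/(16S_r)}=o(e^{-\epsilon})\qquad(\epsilon\to\infty). \]
So privacy fails for large $\epsilon$. The same pair works for inverse-Wishart sampling with $\nu=r$, whose outputs are $B^2/\chi^2_r$ and $w^2/\chi^2_r$.

\appendix

\section{Two Standard Lemmas}
\label{sec:lemmas}

The first lemma is the privacy of the Gaussian mechanism~\cite{DKMMN06}. The second is the Chernoff bound for the $\chi^2$ distribution.

\begin{lemma}\label{lem:gauss}
If $\|\vec a-\vec b\|\le\mu\sigma$, then $\N(\vec a,\sigma^2I)\approx_{\epsilon,e^{-L}}\N(\vec b,\sigma^2I)$ for every $\epsilon\ge\mu\sqrt{2L}+\mu^2/2$.
\end{lemma}
\begin{proof}
Let $\mu_0=\|\vec a-\vec b\|/\sigma\le\mu$. At a sample from either distribution, the logarithm of its density over the other density is distributed as $\mu_0g+\mu_0^2/2$ with $g\sim\N(0,1)$. Finally, $\Pr[g>\sqrt{2L}]\le e^{-L}$.
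\end{proof}

\begin{lemma}\label{lem:chi}
Let $Y\sim\chi^2_m$ and $x>0$. Each of the events $\sqrt Y\ge\sqrt m+\sqrt{2x}$ and $\sqrt Y\le\sqrt m-\sqrt{2x}$ has probability at most $e^{-x}$.
\end{lemma}
\begin{proof}
Let $\theta=\pm\sqrt{2x/m}$ and $u=(1+\theta)^2$. We may assume $\theta>-1$, since otherwise the event has probability $0$. For $\lambda=(1-1/u)/2$ we have $\E e^{\lambda Y}=(1-2\lambda)^{-m/2}=u^{m/2}$. The event in question is $\lambda Y\ge\lambda mu$, so by Markov's inequality its probability is at most $e^{-m(u-1-\ln u)/2}$. Since $\ln u\le2\theta$, we have $u-1-\ln u\ge\theta^2=2x/m$.
\end{proof}

\section{Proofs of the Privacy Theorems}
\label{sec:proofs}

Fix neighbors $A,A'$, and write $\Sigma=A\T A$ and $\Sigma'=A'{}\T A'$.

\subsection{Proof of Theorem~\ref{thm:JL}}
\label{sec:proofJL}

Put $t=B^2/w^2$. The rows of $RA$ are i.i.d.\ $\N(\vec 0,\Sigma)$, and those of $RA'$ are i.i.d.\ $\N(\vec 0,\Sigma')$.

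\paragraph{Step 1: Reduce to two coordinates.} By \eqref{eq:neighbors}, $\Sigma-\Sigma'\preceq B^2I\preceq t\Sigma'$, and likewise $\Sigma'-\Sigma\preceq t\Sigma$. Diagonalize the two positive definite forms simultaneously: $\Sigma=TDT\T$ and $\Sigma'=TD'T\T$, with $T$ invertible and $D,D'$ diagonal. Scale the columns of $T$ so that $\min(D_{jj},D'_{jj})=1$ for each $j$. By \eqref{eq:neighbors}, $D-D'$ has the form $\vec p\vec p\T-\vec q\vec q\T$, so it has at most one positive and at most one negative entry. After reordering,
\[ D=\diag(1+a,\,1,\,1,\dots,1),\qquad D'=\diag(1,\,1+b,\,1,\dots,1),\qquad 0\le a,b\le t . \]
(If $d=1$, one of the first two coordinates is absent, and we omit it below.)

Let $\xi,\zeta$ be independent centered Gaussians, with variances $(1+t,1)$ if the input is $A$ and $(1,1+t)$ if it is $A'$. With fresh standard Gaussians $g_1,\dots,g_d$, the vector
\[ T\Big(\sqrt{a/t}\;\xi+\sqrt{1-a/t}\;g_1,\ \ \sqrt{b/t}\;\zeta+\sqrt{1-b/t}\;g_2,\ \ g_3,\dots,g_d\Big)\T \]
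is $\N(\vec 0,\Sigma)$ in the first case and $\N(\vec 0,\Sigma')$ in the second. So the sketch is a post-processing of $r$ independent copies of $(\xi,\zeta)$, which we collect in vectors $\vec\xi,\vec\zeta\in\R^r$.

\paragraph{Step 2: Rotate.} Releasing $(\vec\xi,\vec\zeta)$ is equivalent to releasing
\[ \vec x=\frac{\vec\xi+\vec\zeta}{\sqrt{2+t}},\qquad \vec y=\frac{\vec\xi-\vec\zeta}{\sqrt{2+t}} . \]
On either input, both are standard Gaussian vectors. The correlation of $x_i$ and $y_i$ is $\rho=t/(2+t)$ on input $A$, and $-\rho$ on input $A'$. Therefore the law of $\vec x$ does not depend on the input, and given $\vec x$,
\[ \vec y\sim\N\big(\pm\rho\,\vec x,\ (1-\rho^2)I\big). \]
This is the Gaussian mechanism. The distance between its two means, in standard deviations, is
\[ \frac{2\rho\|\vec x\|}{\sqrt{1-\rho^2}}=\frac{t\|\vec x\|}{\sqrt{1+t}}\le t\|\vec x\| . \]

\paragraph{Step 3: Bound the sensitivity.} By Lemma~\ref{lem:chi}, $t\|\vec x\|\le\mu:=t(\sqrt r+\sqrt{2L})$ except with probability $e^{-L}$. Put $h=\mu\sqrt{2L}=t(\sqrt{2rL}+2L)$. Hypothesis \eqref{eq:w} says that $h(1+\frac{\epsilon}{4L})\le\epsilon$. In particular $h\le\epsilon$, so
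\[ \mu\sqrt{2L}+\frac{\mu^2}2=h\Big(1+\frac h{4L}\Big)\le\epsilon . \]
Apply Lemma~\ref{lem:gauss} for each $\vec x$ with $t\|\vec x\|\le\mu$, and average over $\vec x$. This shows that $(\vec x,\vec y)$ is $(\epsilon,2e^{-L})$-indistinguishable on the two inputs, and $2e^{-L}\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:wishart}}

It suffices to prove
\begin{equation}\label{eq:one}
N+\vec v\vec v\T\ \approx_{\epsilon/2,\,\delta/3}\ N\qquad\text{whenever }\|\vec v\|\le B .
\end{equation}
Indeed, \eqref{eq:one} for $\vec v$ and for $\vec v'$ gives $N+\vec v\vec v\T\approx_{\epsilon,\delta}N+\vec v'\vec v'{}\T$, because $1+e^{\epsilon/2}<3$. Adding the common matrix $\Sigma-\vec v\vec v\T=\Sigma'-\vec v'\vec v'{}\T$ is post-processing.

\paragraph{Step 1: Reduce to one variable.} After multiplying on both sides by $V^{-1/2}$ and rotating, we may assume that $N\sim\W_d(I,\nu)$ and $\vec v=\sqrt s\,\vec e_1$, where $s\le B^2/\svmin(V)\le\epsilon/(2\beta)$. Write $N=Z\T Z$ with $Z$ a standard Gaussian $(\nu\times d)$-matrix. Let $\vec z$ be the first column of $Z$, and let $P$ be the orthogonal projection onto the span of the other $d-1$ columns. Then
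\[ N=N_0+Y\vec e_1\vec e_1\T,\qquad N+\vec v\vec v\T=N_0+(Y+s)\vec e_1\vec e_1\T, \]
where $Y=\|\vec z-P\vec z\|^2$, and $N_0$ is the Gram matrix of $Z$ with $\vec z$ replaced by $P\vec z$. Given the other columns, $Y$ is $\chi^2_m$ and is independent of $P\vec z$. So $Y$ is independent of $N_0$, and \eqref{eq:one} follows by post-processing from $Y+s\approx_{\epsilon/2,\delta/3}Y$.

\paragraph{Step 2: Shift the variable.} Let $f$ be the density of $Y$, so that $Y+s$ has density $f(\cdot-s)$. Since $m>2$, the function $\varphi(y)=(\ln f)'(y)=\frac{m-2}{2y}-\frac12$ is decreasing on $y>0$. Put $y_\pm=m(1\pm\eta)^2$. Using $2\le2L=m\eta^2$ for the second bound,
\[
\varphi(y_-)\le\frac1{2(1-\eta)^2}-\frac12\le\beta,\qquad
\varphi(y_+)\ge\frac{1-\eta^2}{2(1+\eta)^2}-\frac12=-\frac{\eta}{1+\eta}\ge-\beta .
\]
Integrating $\varphi$ over $[y-s,y]$ and using $\beta s\le\epsilon/2$ gives
\[
f(y)\le e^{\epsilon/2}f(y-s)\ \text{ for }y\ge y_-+s,\qquad
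f(y-s)\le e^{\epsilon/2}f(y)\ \text{ for }y\le y_+ .
\]
(The second inequality is trivial for $y\le s$.) It remains to show that $\Pr[Y<y_-+s]$ and $\Pr[Y+s>y_+]$ are each at most $\delta/3$.

The thresholds $(\sqrt m\pm\sqrt{2x})^2$ of Lemma~\ref{lem:chi} equal $y_\pm$ at $x=L$. For $0<x\le L$, their derivatives in $x$ have absolute value
\[ 2\Big(\sqrt{m/(2x)}\pm1\Big)\ge\frac{2(1-\eta)}{\eta}\ge\frac2\beta . \]
So lowering $x$ from $L$ to $L-\frac14$ moves each threshold inward by at least $1/(2\beta)\ge s$. By Lemma~\ref{lem:chi}, each of the two probabilities is at most $e^{1/4-L}=e^{1/4}\delta/4<\delta/3$. \qed

\subsection{Proof of Theorem~\ref{thm:inv}}

Write $\Sigma=TDT\T$ and $\Sigma'=TD'T\T$ as in Appendix~\ref{sec:proofJL}, and let $K=(T^{-1})\T(DD')^{-1/2}\,T^{-1}$. Diagonal matrices commute, so
\[ K\Sigma K\T=(\Sigma')^{-1},\qquad K\Sigma'K\T=\Sigma^{-1}. \]
Take $r=\nu$. The map $Z\mapsto(KZ\T ZK\T)^{-1}$ therefore sends $RA$ to a sample from $\W_d^{-1}(\Sigma',\nu)$, and $RA'$ to a sample from $\W_d^{-1}(\Sigma,\nu)$. By Theorem~\ref{thm:JL}, $RA\approx_{\epsilon,\delta}RA'$. This relation is symmetric and survives post-processing, which proves the theorem. \qed

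\end{document}
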